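# Stable chimera states with arbitrarily many clusters in a delay coupled ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that clustered chimera states exist in a ring of identical phase oscillators with exponential coupling and distance-dependent delay. Every even number $2q$ of anti-phase clusters occurs. For every sufficiently large $q$ there is an open set of parameters on which the state is spectrally stable in the Ott–Antonsen continuum limit, with no symmetry imposed on the perturbations. Without delay, at any fixed coupling range and phase lag, all such states with sufficiently many clusters are unstable.

Signals exchanged by distant oscillators take time to arrive, and in neural and chemical systems this delay can decide which collective patterns appear. One such pattern is the chimera state, in which identical, non-locally coupled oscillators divide into locked and drifting groups [1,2]. Sethia, Sen and Atay [3] found that propagation delay on a ring produces chimeras with several coherent clusters, neighbouring clusters being in anti-phase. Their evidence was a simulation and a numerical solution of a self-consistency equation, and they left the stability regions open. Synchronous and travelling wave states of the same model were later analysed [4]. The Ott–Antonsen reduction [5] has been applied to chimeras and to delayed rings [6], and the essential spectrum of undelayed chimeras is understood [7]. The point spectrum, which decides stability, has been computed numerically for multicluster states with sign-changing cosine kernels [8]. For the undelayed exponential kernel, computations find two-cluster states unstable [9,10], although an inhomogeneous oscillator density can stabilize them [10]. Multicluster states also appear in simulations with piecewise linear repulsive kernels [11]. To our knowledge, neither existence nor stability has been proved for the states of [3]. We ask here whether delay can sustain a stable chimera with arbitrarily many clusters, and we prove that it can. The proof reduces the eigenvalue problem to $2\times2$ determinants, uniformly in the wavelength of the perturbation, and then locates their zeros analytically.

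We take the model of [3], with the length of the ring scaled to $2\pi$:

$$\partial_t\phi=\omega-\int_{-\pi}^{\pi}G(x')\sin[\phi(x,t)-\phi(x-x',t-|x'|/v)+\alpha]\,dx',\qquad G(x)=\frac{k\,e^{-k|x|}}{2(1-e^{-\pi k})}.\tag{1}$$

On the Ott–Antonsen manifold the local mean $z$ of $e^{i\phi}$ obeys [5,6]

$$\partial_tz=i\omega z+\tfrac12(F-\bar Fz^2),\qquad F=e^{-i\alpha}\int_{-\pi}^{\pi}G(x')\,z(x-x',t-|x'|/v)\,dx'.\tag{2}$$

We seek $z=a(x)e^{i\Omega t}$ and $F=\Delta u(x)e^{i\Omega t}$, where $\Delta=\omega-\Omega$. We take $\Delta>0$; states with $\Delta<0$ follow by complex conjugation, which reverses $\omega$ and $\alpha$. Placing the locked oscillators at their attracting phase gives

$$a=hu,\qquad h=\frac1{\eta-i},\qquad \eta=\begin{cases}\sqrt{|u|^2-1},&|u|\ge1\ \text{(locked)},\\ -i\rho,\quad\rho=\sqrt{1-|u|^2},&|u|<1\ \text{(drifting)}.\end{cases}\tag{3}$$

Inserting (3) into the definition of $F$ yields the self-consistency equation of [3]. A solution is a *$2q$-cluster chimera* if $u(x+\pi/q)=-u(x)$ and the set $|u|>1$ consists of exactly $2q$ arcs, separated by drifting arcs.

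Let $\zeta$ and $f$ be perturbations of $(a,\bar a)$ and $(u,\bar u)$ proportional to $e^{\Delta\lambda t}$. Linearization of (2) gives

$$\zeta=\chi f,\qquad \chi=\frac12\begin{pmatrix}(\lambda+\eta)^{-1}&-a^2(\lambda+\eta)^{-1}\\ -\bar a^2(\lambda+\bar\eta)^{-1}&(\lambda+\bar\eta)^{-1}\end{pmatrix},\tag{4}$$

and $f$ is a delayed convolution of $\zeta$. The convolution is compact, so any spectrum in $\operatorname{Re}\lambda>0$ consists of eigenvalues. The state is *spectrally stable* if there are none. The drifting oscillators always contribute neutral essential spectrum [7].

Our results are stated in terms of the complex detuning

$$\sigma=q-\Omega/v+ik.$$

**Theorem 1.** *Let $r$ range over a compact subset of $(1,\infty)$, and let $q\ge1$ and $k,v>0$. If $|\sigma|/q$ is sufficiently small, there are $\alpha$ and $\omega$, depending continuously on $(\sigma,r,v)$, for which (2) has a $2q$-cluster chimera with $u=r\cos qx+O(|\sigma|/q)$. Moreover, for any prescribed $k,v,\alpha$ and all large $q$, a $2q$-cluster chimera exists for some $\omega$.*

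**Theorem 2.** *For every sufficiently small $k_*>0$ there is $\epsilon_*>0$ such that the chimera of Theorem 1 is spectrally stable whenever*

$$q^{-1}+v^{-1}+|\sigma-(1-k_*+ik_*)|+\Big|r-\sqrt{1+k_*^4}\Big|<\epsilon_* .$$

*For every sufficiently large $q$, the corresponding values of $(k,v,\alpha,\omega)$ contain a nonempty open set.*

**Theorem 3.** *Remove the delay and fix $k$ and $\alpha$. If $\cos\alpha\le0$, there is no clustered chimera. If $\cos\alpha>0$, every $2q$-cluster chimera with $q$ sufficiently large is spectrally unstable.*

We begin with existence. Put $y=qx$ and let $\langle\cdot\rangle$ denote the mean over the cell $|y|\le\pi/2$, whose endpoints we call the nodes. The convolution taking $a$ to $u$ multiplies $e^{inx}$ by

$$\frac{2(q-\sigma)\,b_{n-q}}{n^2-(q-\sigma)^2},\qquad b_m=\frac{ik\,e^{-i\alpha}\,[1-(-1)^me^{i\pi\sigma}]}{2\Delta(1-e^{-\pi k})}.\tag{5}$$

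An anti-phase profile contains only odd multiples of $q$. As in the undelayed problem [9], self-consistency therefore becomes a differential equation:

$$u''+u=\frac2q(\tilde\sigma u-\tilde b_0a),\qquad \tilde\sigma=\sigma\Big(1-\frac{\sigma}{2q}\Big),\quad \tilde b_m=b_m\Big(1-\frac\sigma q\Big).\tag{6}$$

Write $u=r\cos y+u_\perp$, where $u_\perp$ is even, $\pi$-antiperiodic and orthogonal to $\cos y$. With $p_q=\langle2a\cos y\rangle/r$, Eq. (6) is equivalent to

$$u_\perp''+u_\perp=\frac{2\tilde\sigma}{q}\Big(u-\frac a{p_q}\Big),\qquad \tilde b_0=\frac{\tilde\sigma}{p_q}.\tag{7}$$

At $u_\perp=0$, the number $p_q$ equals $p(r)=2\langle\eta+i\rangle/r^2$, which has positive real and imaginary parts.

For $u_\perp$ in a small $C^1$ ball, $|u|^2-1$ has exactly one zero in $[0,\pi/2]$, and its slope there is bounded away from zero. Hence $\langle|\eta|^{-1}\rangle$ is bounded. All values of $\eta$ lie in the closed fourth quadrant, so two such profiles satisfy

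$$|\eta_1-\eta_2|\le\big||u_1|^2-|u_2|^2\big|\big/|\eta_1|.$$

Since $|h|\le1$, the map $u_\perp\mapsto a$ is Lipschitz from $C^1$ to $L^1$. The inverse of $\partial_y^2+1$ on our class of functions maps $L^1$ boundedly into $C^1$. For small $|\sigma|/q$, the first equation in (7) thus defines a contraction. Its solution is $O(|\sigma|/q)$ in $C^2$ and has exactly $2q$ locked arcs.

The second equation in (7) determines $\Delta>0$ and $\alpha$:

$$\Delta e^{i\alpha}=\frac{k}{2(1-e^{-\pi k})}\,\frac{i(1-e^{i\pi\sigma})}{\sigma}\,p(r)\,[1+O(|\sigma|/q)].\tag{8}$$

We then set $\omega=\Omega+\Delta$. The argument of $i(1-e^{i\pi\sigma})/\sigma$ is continuous and odd in $\operatorname{Re}\sigma$, and exceeds $\pi/2$ at suitable large $\operatorname{Re}\sigma$. The argument of $p$ tends to $\pi/2$ as $r\to1$ and to $0$ as $r\to\infty$. For large $q$, every $\alpha\in[0,\pi]$ is therefore attained. Conjugation supplies the other values, and Theorem 1 is proved.

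We turn to stability. The eigenvalue problem splits into Bloch sectors $n\equiv q+m\pmod{2q}$. By reflection and conjugation it suffices to take $0\le m\le q$ and $\lambda$ in the closed first quadrant $\mathcal S$. For a scalar function $s(\lambda)$ write

$$s^*(\lambda)=\overline{s(\bar\lambda)},\qquad \hat s=\operatorname{diag}(s,s^*),\qquad \mathcal Rs=\tfrac12(s+s^*).$$

In sector $m$, Eqs. (4) and (5) give

$$f''+f=\frac2qVf,\qquad V=\hat{\tilde\sigma}-\hat{\tilde b}_m\chi,\qquad f(y+\pi)=-e^{i\pi m/q}f(y).\tag{9}$$

Here the delay replaces $\sigma$ by $\sigma+i\Delta\lambda/v$ in $\tilde\sigma$ and $\tilde b_m$.

As $\lambda$ approaches the segment $[0,i]$, the matrix $V$ develops critical layers like those of Rayleigh's equation for shear flow. At $\lambda=i$ the layer reaches the nodes and degenerates. The next lemma controls both effects. We regard each entry of $\chi$ as a functional $w\mapsto\langle w\chi_{jl}\rangle$ on the Sobolev space $H^1$ of the cell.

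**Lemma 1.** *Take a sequence of profiles from Theorem 1 with $|\sigma|/q\to0$, or of pure cosines, converging to $r\cos y$ with $r>1$. Let $\lambda\to\lambda_0$ in $\mathcal S$ with $\operatorname{Re}\lambda>0$.*

*(a) The functionals $\chi_{12},\chi_{21},\chi_{22}$ and $\chi_{11}\cos^2y$ converge in norm to limits depending only on $(r,\lambda_0)$. So does $\chi_{11}$ if $\lambda_0\ne i$, and so does $[\chi(\lambda)-\chi(0)]/\lambda$ if $\lambda_0=0$.*

*(b) Let $\lambda_0=i$ and $\ell=|\lambda-i|^{1/2}$. If $w(\pm\pi/2)=w_0$, then*

$$\langle2w\chi_{11}\rangle=\frac{\sqrt2+o(1)}{r}\,\frac{w_0}{\sqrt{i(\lambda-i)}}+O(\|w\|_{C^1}|\log\ell|).\tag{10}$$

*The bilinear form $\langle\chi_{11}f\varphi\rangle$ is uniformly bounded in the norm $\|f\|_{H^1}+\ell^{-1/2}\max|f(\pm\pi/2)|$.*

*For pure cosines and $\lambda_0\neq0$, these statements also hold with $r=1$.*

*Proof.* The second row of $\chi$ is dominated by $\min(|\eta|^{-1},|\lambda|^{-1})$, which is bounded in $L^{3/2}$. It therefore converges in $L^1$. Applying the identity

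$$\frac h{\lambda+\eta}=\frac1{\lambda+i}\Big(h-\frac1{\lambda+\eta}\Big)\tag{11}$$

twice reduces $\chi_{12}$ to bounded terms and a multiple of $u^2/(\lambda+\eta)$. It remains to study $1/(\lambda+\eta)$ and, for the difference quotient, $1/[\eta(\lambda+\eta)]$ and its conjugate counterpart.

These functions are bounded near $y=0$, and also near the nodes if $\lambda_0\ne i$. Elsewhere $(|u|^2)'$ is bounded away from zero, and

$$\frac1{\eta(\lambda+\eta)}=\frac{2\,\partial_y\log(\lambda+\eta)}{(|u|^2)'},\qquad \frac1{\lambda+\eta}=\frac1\eta-\frac{\lambda}{\eta(\lambda+\eta)}.$$

For bounded $\lambda$ in the right half plane we have $|\lambda+\eta|\ge c\big||u|^2-1-\operatorname{Re}\lambda^2\big|$. The logarithm is thus bounded in $L^4$ and converges in $L^2$. Integration by parts gives the asserted convergence in this region.

Now let $\lambda_0=i$. Equation (6) is smooth near a node, so $\tau=\sqrt{1-\rho}=|u|/\sqrt{1+\rho}$ is a uniformly smooth coordinate on each side. At the node, $|d\tau/dy|\to r/\sqrt2$. We have $\lambda+\eta=\lambda-i+i\tau^2$. For $w$ supported near the node,

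$$\int_0^\infty\frac{w\,d\tau}{\lambda-i+i\tau^2}=w(0)N(0)+\int_0^\infty Nw'\,d\tau,\qquad N(\tau)=\int_\tau^\infty\frac{dt}{\lambda-i+it^2}.$$

Direct integration gives

$$N(0)=\frac{\pi}{2\sqrt{i(\lambda-i)}},\qquad |N(\tau)|\le\frac C{\tau+\ell}\Big(1+\log_+\frac{\ell}{|\tau-\ell|}\Big).$$

On a bounded interval, therefore, $\|N\|_1\le C|\log\ell|$ and $\|N\|_2\le C\ell^{-1/2}$. If $w(0)=0$, Hardy's inequality and $|w|\le\sqrt\tau\,\|w'\|_2$ also give $\|Nw\|_2\le C\|w'\|_2$. The first bound proves (10). The other two prove the form bound, on splitting each factor into its nodal value and a remainder vanishing there.

Finally, $\tau^2/(\lambda-i+i\tau^2)=-i+O(\ell)$ as a functional on $H^1$. This completes (a), since $u^2$ and $\cos^2y$ are smooth multiples of $\tau^2$. ∎

The limit $q,v\to\infty$ is described by two matrices, evaluated at $u=r\cos y$:

$$P=\hat\sigma-\hat b_m\chi_c,\quad Q=\hat\sigma-\hat b_m\chi_s,\qquad \chi_c=\langle2\chi\cos^2y\rangle,\quad\chi_s=\langle2\chi\sin^2y\rangle.$$

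By (5) and (7), in this limit $b_m=\sigma/p$ for even $m$, and $b_m=i\cot(\pi\sigma/2)\,\sigma/p$ for odd $m$. All entries extend continuously to $\mathcal S$, except that $Q_{11}$ diverges at $i$. Define

$$D_m=\det(m^2-PQ)=m^4-m^2\operatorname{tr}PQ+\det P\det Q,\qquad T_m=Q_{22}\det P-m^2P_{11}.\tag{12}$$

Thus $T_m$ is the coefficient of $Q_{11}$ in $D_m$.

**Lemma 2.** *Fix $(\sigma,r)$ and suppose that:*

*(S1) $D_m$ for all $m\ge1$, and $\det P/\lambda$ and $\det Q/\lambda$ for $m=0$, have no zeros in $\mathcal S\setminus\{i\}$, the quotients being defined at $0$ by continuity;*

*(S2) $T_m(i)\ne0$ for all $m\ge0$;*

*(S3) $-b_mP_{11}(i)\notin\mathcal S$ for both parities of $m$.*

*Then the chimera is spectrally stable for all nearby $(\sigma,r)$ and all sufficiently large $q$ and $v$.*

*Proof.* Otherwise there are unstable eigenvalues along a sequence with $q,v\to\infty$ and parameters tending to $(\sigma,r)$. Since $G$ has unit mass, $|\lambda|\le\max|\eta|+1/\Delta$, which is bounded by (8). Passing to a subsequence, we may assume that $\lambda\to\lambda_0$, that $m$ has fixed parity, and that $m$ is constant or tends to infinity. Set $\ell=1$ if $\lambda_0\ne i$, and put

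$$\mu=\frac{2q}\pi\sin\frac{\pi m}{2q},\qquad\varphi_1=\cos y,\qquad\varphi_2=\Big(\cos\frac{\pi m}{2q}+\frac{i\mu y}q\Big)\sin y .$$

On the cell, decompose $f=U\varphi_1+Z\varphi_2+\psi$, where $U,Z\in\mathbb C^2$ and $\psi$ vanishes at the nodes and is orthogonal to $\cos y$.

The weak form of (9) is

$$\mathfrak a(f,\varphi)+\tfrac2q\langle Vf\bar\varphi\rangle=0,\qquad \mathfrak a(f,\varphi)=\langle f'\bar\varphi'-f\bar\varphi\rangle.$$

Integration by parts gives

$$\mathfrak a(\varphi_1,\varphi_1)=\mathfrak a(\varphi_j,\psi)=0,\qquad \mathfrak a(\varphi_1,\varphi_2)=\frac{i\mu}q,\qquad\mathfrak a(\varphi_2,\varphi_2)=\frac{\mu^2}{2q^2}.$$

The second Dirichlet eigenvalue of the cell is $4$, so $\mathfrak a(\psi,\psi)\ge\frac34\langle|\psi'|^2\rangle$. Let $Y=(\ell^{-1/2}Z_1,Z_2)$. Testing with $\psi$ and using Lemma 1 gives $\|\psi\|_{H^1}\le C(|U|+|Y|)/q$. We may therefore normalize $|U|+|Y|=1$ and assume that $U$ and $Y$ converge.

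Now test with $\varphi_1$ and $\varphi_2$, and multiply the first component of the latter equation by $\ell^{1/2}$. With $\mu_1=\mu\ell^{1/2}$ and $\mu_2=\mu$, we obtain for $j=1,2$

$$(P(\lambda_0)U)_j-i\mu_jY_j=R_j,\qquad(\tilde QY)_j+i\mu_jU_j+\frac{\mu_j^2}{2q}Y_j=R_j'.\tag{13}$$

Here $\tilde Q=Q(\lambda_0)$ if $\lambda_0\ne i$. If $\lambda_0=i$, then (10) gives, along a subsequence, $\tilde Q=\operatorname{diag}(-b_m\Lambda,Q_{22}(i))$ with $|\Lambda|=\sqrt2/r$ and $-\pi/2\le\arg\Lambda\le0$.

Apart from $o(1)$ terms, the remainders come from averaging $V$ against $(\mu/q)\,y\sin2y$ and $|\varphi_2|^2-\sin^2y$. Both weights are $O(\mu/q)$ in $C^1$ and vanish at the nodes. Hence the remainders are bounded, and tend to zero if $m$ is constant. If $\lambda_0=i$, we also have $R_1,R_1'=o(1)+O(|Y_2|)$, because $\ell^{1/2}\log\ell\to0$.

Since $\mu_j\le q$, Eq. (13) bounds first $\mu_jY_j$ and then $\mu_jU_j$. Thus $\mu_j\to\infty$ forces $U_j,Y_j\to0$. There are three possibilities.

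* If $\lambda_0=i$ and $m\to\infty$, then $U_2,Y_2\to0$ and $\mu_1$ stays bounded. The first components give $-b_mP_{11}\Lambda=\lim\mu_1^2\ge0$, contradicting (S3).
* If $\lambda_0=i$ and $m$ is constant, then $\mu_1\to0$ and $Y_1\to0$. The other three equations have determinant $T_m(i)$, contradicting (S2).
* If $\lambda_0\ne i$, then $m$ is constant and $D_m(\lambda_0)=0$. By (S1), $m=0$ and $\lambda_0=0$.

In this last case, even and odd perturbations decouple. Eliminating $\psi$ by a Neumann series in $V/q$ gives exact $2\times2$ characteristic matrices $P_q(\lambda)$ and $Q_q(\lambda)$. Both are singular at $\lambda=0$, because phase rotation and translation provide the solutions $(iu,-i\bar u)$ and $(u',\bar u')$. By Lemma 1(a), these matrices and their difference quotients at $0$ converge to those of $P$ and $Q$. So $\det P_q/\lambda$ and $\det Q_q/\lambda$ have nonzero limits by (S1), and $\lambda$ cannot be an eigenvalue. ∎

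We now verify the three conditions for small $k$, with

$$\sigma=1+\xi,\qquad\xi=k(i-1),\qquad\varepsilon:=\sqrt{r^2-1}=k^2.$$

Constants in the estimates below are independent of $k$. For even $m$ we write $P=\hat\sigma P^0$ and $Q=\hat\sigma Q^0$, where $P^0=I-\hat p^{-1}\chi_c$ and $Q^0=I-\hat p^{-1}\chi_s$.

For a real weight $w$, let $h_w=\langle wh\rangle$ and $J_w=\langle wh/(\lambda+\eta)\rangle$. Subscripts $c$ and $s$ refer to $w=2\cos^2y$ and $w=2\sin^2y$; in particular $h_c=p$. Put $\mathbf e_\pm=(1,\pm1)^T$. From $a^2=(\eta+i)/(\eta-i)$ we get

$$\langle w\chi\rangle\mathbf e_+=\binom{-iJ_w}{iJ_w^*},\qquad\langle w\chi\rangle\mathbf e_-=\binom{h_w-\lambda J_w}{-\bar h_w+\lambda J_w^*}.\tag{14}$$

Consequently, for any constant $s$,

$$\det(\hat s-\langle w\chi\rangle)=\mathcal R\big[(s+iJ_w)(\bar s-\bar h_w)+\lambda\bar sJ_w\big].\tag{15}$$

Integrating $a'=-ihu'/\eta$ against $\sin y$ gives $J_s(0)=ip$. Hence $J_s=ip-\lambda K$, with $K=\langle2h\sin^2y/[\eta(\lambda+\eta)]\rangle$, and

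$$\frac{|p|^2\det P^0}{\lambda}=\mathcal R(\bar pJ_c),\qquad\frac{|p|^2\det Q^0}\lambda=-\mathcal R\big[K\,(i\bar p-i\bar h_s+\lambda\bar p)\big].\tag{16}$$

At $\varepsilon=0$ we have $\rho=|\sin y|$, and for $\varepsilon>0$ the function $\eta$ changes by at most $\varepsilon$. Elementary integrals then give, up to $O(\varepsilon)$,

$$p=\frac ig,\quad\langle h\rangle=\frac{2i}\pi,\quad p-h_s=\frac{i\delta}g,\qquad g=\frac\pi{2(\pi-2)},\quad\delta=\frac{2(\pi-3)}{\pi-2}\in(0,1).$$

The real parts of $p$ and $h_s$ come from the locked arc alone and are $O(\varepsilon^2)$.

Lemma 1 controls the limit $\varepsilon\to0$ away from $\lambda=0$, and $\chi=O(1/|\lambda|)$ at infinity. Near zero we use $\eta$ as the variable of integration:

$$E:=\Big\langle\frac1{\lambda+\eta}\Big\rangle=\frac2\pi\int_{-i}^{\varepsilon}\frac{\eta\,d\eta}{(\lambda+\eta)\sqrt{(1+\eta^2)(\varepsilon^2-\eta^2)}}.$$

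Deform the path into the fourth quadrant, so that it runs straight from $-i$ to $\varepsilon+e^{-i\pi/4}$ and then straight to $\varepsilon$. For $|\lambda|\le1/2$ and $\operatorname{Re}\lambda\ge0$, we have $|\lambda+\eta|\ge c(|\lambda|+|\eta|)$ on this path. On its second part, where $|\eta|\ge2(\varepsilon+|\lambda|)$, the integrand is $(i\eta)^{-1}[1+O(|\eta|^2+(\varepsilon+|\lambda|)/|\eta|)]$. The rest contributes $O(1)$. With $\mathcal L=-\log(\varepsilon+|\lambda|)$, this path gives

$$E=\frac{2i}\pi\mathcal L+O(1),\qquad\Big\langle\frac1{\eta(\lambda+\eta)}\Big\rangle=O(1/\varepsilon).\tag{17}$$

Using (11), $r^2\cos^2y=1+\eta^2$ and $r^2\sin^2y=\varepsilon^2-\eta^2$, we deduce

$$J_c=\frac2{r^2}[1+(i-\lambda)E],\qquad K=\frac2{r^2}\Big\langle\frac{\varepsilon^2h}{\eta(\lambda+\eta)}-h+\frac{\lambda h}{\lambda+\eta}\Big\rangle=-\frac{4i}\pi+O\big((\varepsilon+|\lambda|)\mathcal L\big).\tag{18}$$

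Equation (14) now yields

$$\chi_c=O(\mathcal L),\qquad P^0\mathbf e_-=O(|\lambda|\mathcal L),\qquad Q^0=\tfrac\delta2\,\mathbf e_-\mathbf e_-^T+O(\varepsilon+|\lambda|).\tag{19}$$

Consider first the sector $m=0$. At $\varepsilon=0$, Eq. (16) reads

$$\frac{\det P^0}\lambda=2g\Big\langle\frac{(1-\rho)\lambda}{\lambda^2+\rho^2}\Big\rangle,\qquad\frac{\det Q^0}\lambda=2g\Big\langle\frac{\rho(\delta+\rho)}{1+\rho}\,\frac\lambda{\lambda^2+\rho^2}\Big\rangle.$$

Both expressions have positive real part for $\operatorname{Re}\lambda>0$ and on the segment $(0,i)$. Both have negative imaginary part on $(i,i\infty)$. At $\lambda=i$,

$$\det P^0=\frac{4g}\pi,\qquad Q^0_{22}=\frac{1+\delta}2,\qquad P^0_{11}=1+g+\frac{2g}\pi.\tag{20}$$

In particular, $\det Q^0$ diverges at $i$, uniformly for small $\varepsilon$. This proves (S2) for $m=0$, and (S1) outside any fixed neighbourhood of zero.

Near zero, note that $\operatorname{Re}[\lambda/(\lambda^2+\rho^2)]$ is a nonnegative Poisson kernel. Its integral over $|\lambda|/2\le\rho\le2|\lambda|$ is bounded below by a positive constant. On the drifting region, the mean $\langle\cdot\rangle$ has density

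$$W(\rho)=\frac{2\rho}{\pi\sqrt{(1-\rho^2)(\varepsilon^2+\rho^2)}}.$$

The locked and drifting regions both contribute nonnegatively to $\operatorname{Re}\mathcal RE$. If $|\lambda|\ge\varepsilon$, the drifting part is at least some $c>0$. If $|\lambda|\le\varepsilon$, the locked part is at least $\langle\operatorname{Re}\eta\rangle/4\varepsilon^2\ge c$. By (18), $\mathcal R(\bar pJ_c)=(2/g)\mathcal RE+o(1)$ as $\varepsilon+|\lambda|\to0$, so $\det P^0/\lambda\ne0$.

For the other determinant, (16) and (18) give

$$\frac{|p|^2\det Q^0}{\lambda}=-\operatorname{Im}(p-h_s)\,\mathcal RK+\frac{4\lambda}{\pi g}+o(\varepsilon+|\lambda|).$$

On the locked arc, $\sin^2y\le\varepsilon^2$, $\operatorname{Re}(h/\eta)=|u|^{-2}$, and the integral of $1/\eta$ is bounded. Therefore

$$-\mathcal RK=\int_0^1\frac{\lambda}{\lambda^2+\rho^2}\,\frac{2(\varepsilon^2+\rho^2)W(\rho)}{r^2\rho(1+\rho)}\,d\rho+O(\varepsilon^2).$$

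The weight in this integral is at least $c(\varepsilon+\rho)$. It follows that $\operatorname{Re}(\det Q^0/\lambda)\ge c(\varepsilon+|\lambda|)>0$ near zero, which completes this sector.

Next consider even $m\ge2$. We keep $P$ and $Q$ fixed and let $m$ range over all real numbers $\ge2$. By (20), $-T_m(i)/m^2$ is within $o(1)$ of a positive number bounded away from zero, uniformly in $m$. This gives (S2). Since $\chi_{c,11}(i)=\langle\eta-i\rangle/r^2$,

$$\arg[-b_mP_{11}(i)]=\arg[-\sigma^2P^0_{11}(i)/p]=\frac\pi2+2k+O(k^2),$$

which gives (S3).

We claim that $D_m(i\nu)\ne0$ for all $\nu\ge0$ with $\nu\ne1$, once $k$ is small. A sequence of counterexamples with $k\to0$ has a subsequence of one of four types.

(i) If $\nu\to0$, then (19) and $k\mathcal L\to0$ show that $\operatorname{tr}PQ$ and $\det P\det Q$ tend to zero. Hence $D_m/m^4\to1$.

(ii) If $\nu$ tends to a point of $(0,1)$, then $m$ is bounded and we may pass to $k=0$. With $\beta(\rho)=(1-\rho)/(1+\rho)$, the matrices $P$ and $Q$ become

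$$I+g\left\langle w\begin{pmatrix}\dfrac1{\nu-\rho-i0}&\dfrac{\beta(\rho)}{\nu-\rho-i0}\\[2mm]-\dfrac{\beta(\rho)}{\nu+\rho}&-\dfrac1{\nu+\rho}\end{pmatrix}\right\rangle,\tag{21}$$

with $w=\cos^2y$ and $w=\sin^2y$ respectively. For $\mathbf e=(-\beta(\nu),1)^T$ the singularity cancels:

$$P\mathbf e=\frac{(\nu,\nu)^T}{1+\nu},\qquad Q\mathbf e=\frac{(\nu-\delta,\nu+\delta)^T}{1+\nu}.$$

In the basis $(1,0)^T,\mathbf e$, the only non-real entries are thus the upper left ones, $X_P$ and $X_Q$. Both have positive imaginary part. Define, in the original coordinates,

$$d_0=\frac{\nu(\nu+\delta)}{(1+\nu)^2},\qquad d_1=(PQ\mathbf e)_2=\frac{\nu(P_{22}+P_{21})+\delta(P_{22}-P_{21})}{1+\nu},\qquad d_2=(QP\mathbf e)_2=\frac{\nu(Q_{22}+Q_{21})}{1+\nu}.$$

By (21), $P_{22}\pm P_{21}<1$ and $Q_{22}+Q_{21}<1$, so all three numbers are less than $1$. Expanding (12) in the new basis gives, for certain real $t_1,t_2$,

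$$(d_0-m^2)D_m=(m^2-d_0)^2(X_P-t_1)(X_Q-t_2)-m^2(m^2-d_1)(m^2-d_2).$$

A product of two points in the open upper half plane is never a nonnegative real number. Hence $D_m\ne0$. This last step is the standard half-plane test for a polynomial affine in two variables [12].

(iii) If $\nu\to1$ from below, then (10) gives $|Q_{11}|\to\infty$ and $\arg Q_{11}\to\pi/2$. Since

$$D_m=m^4+T_mQ_{11}+O(m^2),\tag{22}$$

we obtain $\operatorname{Im}D_m/m^2\to-\infty$.

(iv) If $\nu>1$, we may assume $\nu$ bounded, because $P^0,Q^0\to I$ at infinity. Then $P^0$ and $Q^0$ equal the real matrices (21), averaged over the drifting region, up to errors $O(\varepsilon)$. For $Q^0_{11}$ the error is $O(\varepsilon|Q^0_{11}|)$. In these real matrices the upper left entries are at least $1+c$, and the lower right entries lie in $[0,1]$. Now

$$\operatorname{tr}PQ=\sigma^2P^0_{11}Q^0_{11}+\bar\sigma^2P^0_{22}Q^0_{22}+|\sigma|^2(P^0_{12}Q^0_{21}+P^0_{21}Q^0_{12}).$$

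As $\operatorname{Im}\sigma^2=2k+O(k^2)$, we find $-\operatorname{Im}D_m\ge m^2|Q^0_{11}|(ck-C\varepsilon)>0$.

This proves the claim. Fix a sufficiently small $k$. By (10), (22), (S2) and (S3), zeros of $D_m$ stay away from $i$ uniformly for $m\ge2$, and by $D_m^*=D_m$ also from $-i$. There are none at large $|\lambda|$, and consequently none in the right half plane when $m$ is large. As $m$ decreases to $2$, no zero crosses the imaginary axis. The argument principle now gives (S1).

Finally, let $m$ be odd. Then $b_m=-\gamma\xi[1+O(k)]$ with $\gamma=\pi g/2$, so

$$P=I+\hat\xi A,\quad Q=I+\hat\xi B,\qquad A=I+\Gamma\chi_c,\quad B=I+\Gamma\chi_s,$$

where $\Gamma=\gamma I+O(k)$ is diagonal. Uniformly in $\mathcal S$ we have $A=O(|\log k|)$, and $B$ is bounded apart from the divergence of $B_{11}$ at $i$. Thus $P=I+o(1)$ and $\arg[-b_mP_{11}]=3\pi/4+o(1)$, which gives (S3).

For $m\ge3$ we have $T_m=-(m^2-1)[1+o(1)]$, which gives (S2). A zero of $D_m$ requires $\xi B_{11}=(m^2-1)[1+o(1)]$. This forces $\lambda\to i$, where (10) places $\arg(\xi B_{11})$ within $o(1)$ of $[\pi/4,3\pi/4]$. No such zero exists.

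For $m=1$ we factor

$$I-PQ=-\hat\xi(I+A\hat\xi)\big[(I+A\hat\xi)^{-1}A+B\big].$$

The bracket equals $2\Gamma[\gamma^{-1}I+\langle\chi\rangle+O(k\log^2k)]$. Both (S1) and (S2) therefore follow if $\Phi=\det(\gamma^{-1}I+\langle\chi\rangle)$ satisfies

$$|\Phi|\ge c\,(1+\|\langle\chi\rangle\|)\tag{23}$$

uniformly on $\mathcal S\setminus\{i\}$ for small $\varepsilon$.

Near $0$, Eqs. (11), (14), (15) and (17) give $\Phi=4\mathcal L/\pi^2+O(1)$ and $\langle\chi\rangle=O(\mathcal L)$. Near $i$, we have $\Phi=\langle\chi_{11}\rangle(\gamma^{-1}+\langle\chi_{22}\rangle)+O(1)$ with $\operatorname{Re}\chi_{22}\ge0$. Elsewhere we may pass to $\varepsilon=0$, where (15) gives

$$\Phi=\frac1{\gamma^2}+\frac1{\gamma\sqrt{1+\lambda^2}}+\frac2\pi\Big\langle\frac\rho{(1+\rho)(\lambda^2+\rho^2)}\Big\rangle .$$

This is positive on the positive real axis, has negative imaginary part on the rest of $\mathcal S\setminus\{0,i\}$, and tends to $\gamma^{-2}$ at infinity. Hence (23) holds, and Lemma 2 proves the stability assertion of Theorem 2.

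To obtain an open set of physical parameters, write (8) as

$$\alpha=\alpha_0(\sigma)+\arg p(r)+O(1/q),\qquad q-\omega/v=\operatorname{Re}\sigma+O(1/v),$$

with $\alpha_0$ continuous. The function $p$ is a combination of complete elliptic integrals, so $\arg p$ is real analytic on $r>1$. It is not constant, and hence takes different values at two admissible values of $r$. Choose an interval of $\operatorname{Re}\sigma$ on which $\alpha_0$ varies by less than a quarter of that difference. By the Poincaré–Miranda theorem, the resulting rectangle of $(r,\operatorname{Re}\sigma)$ covers a fixed open rectangle of $(\alpha,q-\omega/v)$, for all $k$ near $k_*$ and all large $q$ and $v$. This completes the proof of Theorem 2.

It remains to treat the undelayed ring. The Fourier multipliers $G_n$ of $G$ are positive and $O(n^{-2})$. In the rotating frame, the mean of $\bar aF$ equals $e^{-i\alpha}\sum G_n|a_n|^2$. By (3) its real part is $|\Delta|\langle\operatorname{Re}\eta\rangle>0$, so a chimera requires $\cos\alpha>0$.

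For a $2q$-cluster chimera, $|\Delta|<\max|F|\le\sum_{j\ne0}G_{jq}=O(q^{-2})$. On perturbations of period $\pi/q$, the linearization in the original time is therefore within $O(q^{-2})$, in operator norm, of

$$\zeta\mapsto\tfrac12\Big(e^{-i\alpha}\langle\zeta\rangle-a^2e^{i\alpha}\overline{\langle\zeta\rangle}\Big).$$

This real-linear operator has rank at most two, norm at most one and trace $\cos\alpha$. It thus has an eigenvalue with real part at least $\frac12\cos\alpha$. Its resolvent is bounded, uniformly in $a$, at any fixed distance from its spectrum. An unstable eigenvalue therefore persists for large $q$, which proves Theorem 3.

In summary, the delay coupled ring of [3] has anti-phase chimeras with every even number of clusters, and spectrally stable ones with every sufficiently large even number. In the stable regime found here, $\omega\approx v(q-1)$, so the longest delay spans about $(q-1)/2$ oscillation periods. The kernel is broad, the coherent arcs are narrow, and (8) gives $\alpha\approx\pi$, a lag at which the undelayed ring has no clustered chimera at all. The thresholds on $k$, $q$ and $v$ are not explicit, and the theorems do not decide the particular four-cluster example simulated in [3]. Stability for small $q$ and the nonlinear and finite-size dynamics of these states remain to be studied.
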